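\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\operatorname{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hk}{\operatorname{hk}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\bb}{\boldsymbol{b}}
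\newcommand{\be}{\boldsymbol{e}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\title[The optimal growth condition in Vignéras' criterion]{The optimal growth condition in Vignéras' criterion for Siegel theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Roehrig, a Schwartz function that solves Vignéras' system of differential equations gives rise to a modular Siegel theta series of genus $n$. We show that it suffices to assume square-integrability after multiplication by $(1+|U|)^t$ for one $t>\kappa\max(r+s-\kappa,n)$, where $(r,s)$ is the signature and $\kappa=\min(n,r,s)$. This exponent is optimal for every indefinite form and every genus: at the endpoint the series can diverge.
\end{abstract}
\maketitle

\section{Introduction}

Vignéras \cite{Vig77} reduced the modularity of an elliptic theta series to two properties of its kernel, a differential equation and a growth condition. Her criterion has become a standard tool for indefinite theta series, see for instance \cite{ABMP18,Naz18}. Roehrig \cite[Theorem 1.5]{Roe21} extended it to arbitrary genus for kernels of Schwartz class. This is also the class to which Weil's theory \cite{Wei64} applies. From that point of view, Howard \cite{How26} has recently reproved the positive definite case and given a Hermitian analogue.

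The growth condition serves to justify the Poisson summation formula. For a general function of $d$ variables, the formula holds if the function and its Fourier transform remain square-integrable after multiplication by $(1+|x|)^t$ for some $t>d$, see Kahane and Lemarié-Rieusset \cite{KL94} and Gröchenig \cite{Gro96}. For a form in $m$ variables and genus $n$, this leads to the condition $t>mn$. We will see that solutions of the differential equation need less, and we determine exactly how much. In signature $(m-1,1)$, for example, the answer is $t>m-1$ in every genus $n\leq m-1$.

We now describe the results. We write $\e(x):=\exp(2\pi ix)$ and $|U|^2:=\tr(\overline U{}^\T U)$. Points of the Siegel upper half-space $\HH_n$ are written $Z=X+iY$.

\begin{defi}
We fix $n\geq1$, $\lambda\in\Z$ and a non-degenerate symmetric matrix $A\in\Z^{m\times m}$ of signature $(r,s)$. We put $\langle U,V\rangle:=\tr(U^\T AV)$, $c:=\lambda+s$ and
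\[
p:=\max(r,s),\qquad q:=\min(r,s),\qquad \kappa:=\min(n,q).
\]
The \emph{critical exponent} is
\[
t_0:=\kappa\cdot\max(m-\kappa,n)=\begin{cases}n(m-n)&\text{if }n\leq q,\\ pq&\text{if }q\leq n\leq p,\\ nq&\text{if }p\leq n.\end{cases}
\]
\end{defi}

For $f:\R^{m\times n}\to\C$ let $\wt f(U):=f(U)\exp(-\pi\langle U,U\rangle)$. The $n\times n$ system of \cite{Roe21}, which we read in the sense of distributions, is
\begin{equation}\label{pde}
\Bigl(U^\T\frac{\partial}{\partial U}-\frac1{4\pi}\Bigl(\frac{\partial}{\partial U}\Bigr)^{\T}A^{-1}\frac{\partial}{\partial U}\Bigr)f=\lambda\cdot I\cdot f.
\end{equation}

\begin{defi}\label{deftheta}
For continuous $f$ and $H,K\in\R^{m\times n}$ let
\[
\vartheta_{H,K}(Z):=\det Y^{-\lambda/2}\sum_{U\in H+\Z^{m\times n}}f(UY^{1/2})\e\bigl(\tr(U^\T AUZ)/2+\langle K,U\rangle\bigr).
\]
The series is summed over expanding cubes: its $M$-th partial sum runs over those $U$ for which all entries of $U-H$ lie in $[-M,M]$.
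\end{defi}

\begin{theo}\label{main}
Let $f$ be a measurable solution of \eqref{pde} such that
\begin{equation}\label{growth}
(1+|U|)^t\,\wt f(U)\in\mathcal L^2(\R^{m\times n})
\end{equation}
for some $t>t_0$. Then $f$ is continuous after a change on a null set, the series $\vartheta_{H,K}(Z)$ converges locally uniformly in $(Z,H,K)$, and
\begin{equation}\label{inversion}
\vartheta_{H,K}(-Z^{-1})=\frac{\det(-iZ)^{(r-s)/2}\det Z^{c}}{|\det A|^{n/2}}\e\bigl(\langle H,K\rangle\bigr)\sum_{J\in A^{-1}\Z^{m\times n}/\Z^{m\times n}}\vartheta_{J+K,-H}(Z).
\end{equation}
For even $A$, the function $\vartheta_{\OO,\OO}$ transforms like a Siegel modular form of weight $m/2+\lambda$, with level and character depending on $A$. If $t>\kappa(m-\kappa+n)$, the series converges absolutely.
\end{theo}

Here $\det(-iZ)^{1/2}$ is the continuous branch that is positive for $X=\OO$. The exponent $t_0$ cannot be lowered, and equality cannot be allowed:

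\begin{theo}\label{sharp}
Let $A$ be indefinite, and assume that \eqref{pde} has a non-zero solution for which $\wt f$ is a Schwartz function. Then there are a solution $f$, a point $Z\in\HH_n$ and $H,K\in\Q^{m\times n}$ such that $\wt f$ is bounded and continuous, \eqref{growth} holds with $t=t_0$, and the partial sums of $\vartheta_{H,K}(Z)$ are unbounded. If $nc$ is even, one can take $H=K=\OO$.
\end{theo}

\begin{remark}
(a) If $nc$ is odd, all solutions satisfying \eqref{growth} are odd, so that $\vartheta_{\OO,\OO}=0$.

(b) The differential equation is also necessary for \eqref{inversion}, see Proposition \ref{criterion}.

(c) In \cite[(2.2)]{Roe21}, integrability conditions of order two, modeled on those of Vignéras, are mentioned as an alternative to the Schwartz condition. Example \ref{exvig} shows that they do not ensure convergence, even for $n=1$.

(d) We do not determine the critical exponent for \emph{absolute} convergence. By the two theorems it lies between $t_0$ and $\kappa(m-\kappa+n)$.
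\end{remark}

The proofs use the action of the unitary group $\mathrm U(r,s)$ on the solutions of \eqref{pde}, which is one of the representations of Kashiwara and Vergne \cite{KV78}. The problem then becomes that of finding the Sobolev order of a functional on this representation. Questions of this kind were studied for automorphic functionals by Bernstein and Reznikov \cite{BR02}, see also \cite{BGKKS25}. Following Götze \cite{Got04}, we bound theta series by a height function on the space of lattices, and we average this height by the method of Eskin, Margulis, and Mozes \cite{EMM98}. The sharp exponent for such averages over circles in $\mathrm{SL}_2(\R)$ is due to Buterus, Götze, Hille, and Margulis \cite{BGHM22}. We need a version in higher rank.

Section \ref{secprelim} collects the standard facts that we use. In Section \ref{secsol}, we describe the solutions of \eqref{pde} and reduce estimates for all of them to estimates for one explicit family. Section \ref{secheight} contains the mean value estimate for the height. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{secconv} and \ref{secdiv}.

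\section{Notation and preliminaries}\label{secprelim}

We fix a real matrix $S$ with $S^\T AS=\I:=\diag(I_r,-I_s)$ and replace $f$ by
\[
\phi(U):=\wt f(SU).
\]
Implied constants may depend on $A,S,n,\lambda$ and on an arbitrary $\eps>0$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $\mathcal L^2(\R^{m\times n})$, and $\Sch$ for the Schwartz space.

\subsection{Hermite expansions}
Denote the commuting operators $\sqrt\pi\,U_{\rho j}-\frac1{2\sqrt\pi}\,\partial/\partial U_{\rho j}$ by $z_{\rho j}$ if $\rho\leq r$ and by $w_{\rho-r,j}$ if $\rho>r$. They form matrices $z,w$ with rows $z_i,w_i$. As usual in the Fock model \cite{Fol89}, we identify a polynomial $\Phi(z,w)$ with the function $\Phi(z,w)\varphi_0$, where $\varphi_0:=2^{mn/4}\exp(-\pi|U|^2)$. The monomials are then the Hermite functions, and the adjoints of $z_{\rho j},w_{\rho j}$ are $\partial/\partial z_{\rho j},\partial/\partial w_{\rho j}$. The Fourier transform
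\[
\mathcal F\phi(V):=\int\phi(U)\e\bigl(\tr(V^\T\I U)\bigr)\,dU
\]
sends $\Phi(z,w)$ to $\Phi(iz,-iw)$.

A tempered distribution has a unique weakly convergent expansion $\phi=\sum_l\Phi_l$ with $\Phi_l$ homogeneous of degree $l$. The norms $\|\phi\|_t^2:=\sum_l(1+l)^t\|\Phi_l\|^2$ define the topology of $\Sch$, and for real $t\geq0$ we have (see \cite[Chapter 2]{NR10})
\begin{equation}\label{shubin}
\|\phi\|_t\asymp_t\|(1+|U|)^t\phi\|+\|(1+|U|)^t\mathcal F\phi\|.
\end{equation}

\subsection{The unitary group}
Let $G:=\mathrm U(r,s)$ be the unitary group of $\I$, and let $\KK:=\mathrm U(r)\times\mathrm U(s)$. Compact groups carry their Haar probability measure. For $\bb\in\R^q$ let $a(\bb)\in G$ act by $\bigl(\begin{smallmatrix}\cosh b_i&\sinh b_i\\ \sinh b_i&\cosh b_i\end{smallmatrix}\bigr)$ on the span of the standard basis vectors $\be_i,\be_{r+i}$ for $i\leq q$, and fix the other basis vectors. Each $g\in G$ lies in $\KK a(\bb)\KK$ for a unique $\bb=\bb(g)$ with $b_1\geq\dots\geq b_q\geq0$. We put $\sigma(g):=b_1+\dots+b_q$. For $j\leq q$, the operator norm of $g$ on $\bigwedge^j\C^m$ is $\exp(b_1+\dots+b_j)$.

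For $\ell=x+iy\in\C^{m\times n}$ let
\[
W(\ell)\phi(U):=\e\bigl(\tr(y^\T\I(U-x/2))\bigr)\phi(U-x).
\]
The Weil representation \cite[Chapter 4]{Fol89} provides unitary operators $\omega(g)$, $g\in G$, with
\[
\omega(g)W(\ell)\omega(g)^{-1}=W(g\ell).
\]
They are unique and multiplicative up to scalars of modulus one, which will play no role, and they come from a continuous action of a covering group on $\Sch$. We take $\omega(g)\phi(U)=\phi(g^{-1}U)$ for real $g$, and $\omega(k)\Phi(z,w)=\Phi(k_1^\T z,k_2^{-1}w)$ for $k=(k_1,k_2)\in\KK$. The infinitesimal generator of $\omega(a(\bb))$ in the direction $b_i$ is
\begin{equation}\label{generator}
z_iw_i^\T-\partial_{z_i}\partial_{w_i}^\T.
\end{equation}
For a polynomial $\Phi$, the function $(W(\ell)\Phi,\Phi)$ is a polynomial times $\exp(-\pi|\ell|^2/2)$. Hence
\begin{equation}\label{ambiguity}
\bigl|\bigl(W(\ell)\omega(g)\Phi,\omega(g)\Phi\bigr)\bigr|\ll_{\deg\Phi}\|\Phi\|^2\exp(-|g^{-1}\ell|^2).
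\end{equation}

\subsection{Schur functions}
For a partition $\nu$ with at most $l$ parts, let $F_l^\nu$ be the corresponding representation of $\mathrm{GL}_l$, with character $s_\nu$ and dimension
\[
d_l(\nu)=\prod_{i<j\leq l}\frac{\nu_i-\nu_j+j-i}{j-i}.
\]
Let $D_j$ be the $j$-th leading principal minor. The following facts can be found in \cite{FK94,GW09,Mac95}.
\begin{itemize}
\item[(S1)] The space of polynomials on $\C^{l\times n}$ is the orthogonal sum of the spaces $F_l^\nu\otimes F_n^\nu$, where $\nu$ has at most $\min(l,n)$ parts.
\item[(S2)] (Capelli's identity.) For $l=n$, multiplication by the determinant maps the summand $\nu$ to the summand $\nu+(1^n)$ and multiplies squared Fock norms by $\prod_{i\leq n}(\nu_i+n-i+1)$.
\item[(S3)] For an $l\times l$ matrix $B$ we have $\exp(\tr B)=\sum_\nu s_\nu(B)/\hk(\nu)$, with the hook product $\hk(\nu)=\prod_{i\leq l}(\nu_i+l-i)!\big/\prod_{i<j\leq l}(\nu_i-\nu_j+j-i)$.
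\item[(S4)] We have $s_\nu(B)/d_l(\nu)=\int_{\mathrm U(l)}\prod_{j\leq l}D_j(k^{-1}Bk)^{\nu_j-\nu_{j+1}}\,dk$.
\end{itemize}

\subsection{Lattices}
Let $\Lambda$ be a lattice in the real Euclidean space $\C^{m\times n}$. We identify a subgroup $\Sigma\subset\Lambda$ with the wedge product of a basis, up to sign. Thus $|\Sigma|$ is its covolume, and $|\{0\}|=1$. The \emph{height} of $\Lambda$ is $\alpha(\Lambda):=\max_\Sigma|\Sigma|^{-1}$. We have
\begin{equation}\label{geonum}
\sum_{\ell\in\Lambda}\exp(-|\ell|^2)\ll\alpha(\Lambda)\qquad\text{and}\qquad|\Sigma\cap\Sigma'|\,|\Sigma+\Sigma'|\leq|\Sigma|\,|\Sigma'|,
\end{equation}
the first inequality by Minkowski's second theorem; compare \cite[Sections 3 and 5]{EMM98}.

\section{The solutions of Vignéras' differential equation}\label{secsol}

\subsection{Description by invariant polynomials}
From now on, a \emph{solution} is a tempered distribution $\phi$ for which the corresponding $f$ satisfies \eqref{pde}. It is called \emph{polynomial} if its Hermite expansion is finite.

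\begin{prop}\label{fock}
A tempered distribution is a solution if and only if each of its homogeneous components $\Phi$ satisfies
\begin{equation}\label{equivariance}
\Phi(zg,w\overline g)=\det g^{\,c}\,\Phi(z,w)\qquad\text{for all }g\in\mathrm U(n).
\end{equation}
Every solution satisfies $\phi(-U)=(-1)^{nc}\phi(U)$ and $\|\phi\|_t\asymp_t\|(1+|U|)^t\phi\|$ for $t\geq0$.
\end{prop}

\begin{proof}
The substitution $U\mapsto SU$ turns the entry $(i,j)$ of the operator in \eqref{pde} into
\[
\sum_\rho\Bigl(U_{\rho i}-\frac{\I_{\rho\rho}}{4\pi}\frac{\partial}{\partial U_{\rho i}}\Bigr)\frac{\partial}{\partial U_{\rho j}}.
\]
After conjugation by $\exp(-\pi\tr(U^\T\I U))$ this becomes
\[
\sum_{\rho\leq r}z_{\rho i}\frac{\partial}{\partial z_{\rho j}}-\sum_{\rho\leq s}w_{\rho j}\frac{\partial}{\partial w_{\rho i}}-s\delta_{ij}.
\]
This operator preserves degrees, and \eqref{pde} is the infinitesimal form of \eqref{equivariance}. The choice $g=-I$ gives the parity. The choice $g=iI$ gives $\mathcal F\phi=i^{nc}\phi$, so the last claim follows from \eqref{shubin}.
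\end{proof}

If we keep $\wt f$ and replace $(A,c,X,K)$ by $(-A,-c,-X,-K)$, then $z$ and $w$ are interchanged, \eqref{equivariance} is preserved, and the terms of the theta series change only by a common power of $\det Y$. In all questions of convergence \emph{we may and do assume $c\geq0$}.

By Schur's lemma, $F_n^\mu\otimes\overline{F_n^\nu}$ contains $\det^c$ only for $\mu=\nu+(c^n)$, and then exactly once. So by (S1), non-zero solutions exist if and only if $c=0$ or $n\leq r$, which we assume as well. The space of polynomial solutions is then the orthogonal sum of spaces $V_\nu$, indexed by the partitions $\nu$ with at most $\kappa$ parts. Here $V_\nu$ consists of the solutions that lie in the summand $\nu$ as polynomials in $w$. It is homogeneous of degree $2|\nu|+nc$, and
\[
V_\nu\cong F_r^{\nu+(c^n)}\otimes\overline{F_s^\nu}
\]
as a representation of $\KK$. If $A$ is definite, only $\nu=0$ occurs and every solution is polynomial. Except in Sections \ref{subseccrit} and \ref{subsecproof}, \emph{we assume that $A$ is indefinite}.

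Each $V_\nu$ is stable under $\KK$, and the operators \eqref{generator} commute with the substitutions in \eqref{equivariance}. Hence every $\omega(g)$ preserves the space of solutions. The $V_\nu$ are irreducible and pairwise inequivalent. For a continuous functional $\xi$ on the Schwartz solutions, with restriction $\xi_\nu$ to $V_\nu$, Schur orthogonality therefore gives
\begin{equation}\label{schur}
\int_\KK|\xi(\omega(k)\phi)|^2\,dk=\sum_\nu\|\xi_\nu\|^2\,m_\nu(\phi),\qquad m_\nu(\phi):=\frac{\|\operatorname{pr}_{V_\nu}\phi\|^2}{\dim V_\nu}.
\end{equation}

\begin{remark}
The functions listed in \cite[Proposition 3.12]{Roe21} span only the spaces $V_\nu$ with $\nu=(\beta^n)$. For $n\geq2$ there are further solutions, such as $z_1w_1^\T$ for $c=0$. For this reason we derive \eqref{inversion} directly in Proposition \ref{criterion}.
\end{remark}

\begin{example}\label{exvig}
The conditions \cite[(2.2)]{Roe21} require that $P\wt f$ and $\partial^\beta\wt f$ lie in $\mathcal L^1\cap\mathcal L^2$ for all polynomials $P$ of degree at most $2$ and all $|\beta|\leq2$. Let $A=\bigl(\begin{smallmatrix}\OO&I_q\\I_q&\OO\end{smallmatrix}\bigr)$ with $qn\geq3$, split $U$ into two blocks $U',U''$ of $q$ rows, and put
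\[
\wt f(U):=\sum_{j\geq1}8^{-j}\exp\bigl(-\pi4^{-j}|U'|^2-\pi4^j|U''|^2\bigr).
\]
Each Gaussian corresponds to a multiple of $\varphi_0$ for a suitable $S$, so $f$ is a $C^2$ solution with $\lambda=-q$. The relevant norms of the $j$-th Gaussian are $O(4^j)$, so the conditions hold. But all terms of $\vartheta_{\OO,\OO}(iY)$ are positive, and those with $U''=\OO$ add up to $\gg_Y\sum_j8^{-j}2^{jqn}=\infty$.
\end{example}

\subsection{A family of test functions}
Let $\psi:=D_n(z)^c\in V_0$, with $\psi=1$ if $c=0$. For real $N=(N_1\geq\dots\geq N_\kappa\geq2)$ define $\bb_N\geq0$ by $\cosh^2b_i=N_i$ for $i\leq\kappa$ and $b_i=0$ for $i>\kappa$. Put
\[
\psi_N:=\omega(a(\bb_N))\psi,\qquad x_i:=1-1/N_i,\qquad x:=\diag(x_1,\dots,x_\kappa).
\]

\begin{lemma}\label{components}
We have
\begin{equation}\label{psiN}
\psi_N=\prod_{i\leq\kappa}N_i^{-(n+c)/2}\cdot\psi\cdot\exp\Bigl(\sum_{i\leq\kappa}\sqrt{x_i}\,z_iw_i^\T\Bigr)
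\end{equation}
and, uniformly in $N$ and $\nu$,
\begin{equation}\label{mnu}
m_\nu(\psi_N)\asymp\frac{s_\nu(x)}{d_\kappa(\nu)}\prod_{i\leq\kappa}\Bigl(\frac{1+\nu_i}{N_i}\Bigr)^{n+c}(1+\nu_i)^{\kappa-m}.
\end{equation}
\end{lemma}

\begin{proof}
For $i\leq\kappa$, the polynomial $\psi$ is homogeneous of degree $c$ in the row $z_i$. So the operator \eqref{generator} multiplies $\psi\exp(u\,z_iw_i^\T)$ by $(1-u^2)z_iw_i^\T-(n+c)u$. For $u=\tanh b$, this is the logarithmic derivative in $b$ of $(\cosh b)^{-n-c}\exp(u\,z_iw_i^\T)$. This proves \eqref{psiN}.

Choose an orthonormal basis $\{P\}$ of the polynomials on $\C^{\kappa\times n}$ that is adapted to (S1) and consists of weight vectors for the diagonal torus of $\mathrm{GL}_\kappa$. The exponential in \eqref{psiN} equals $\sum_PP(x^{1/2}z)\overline P(w)$, where only the first $\kappa$ rows of $z$ and $w$ occur. Its part of type $\nu$ thus has squared norm $s_\nu(x)d_n(\nu)$. By (S2), multiplication by $\psi$ changes this by a factor $\asymp\Pi^c$, where $\Pi:=\prod_{i\leq\kappa}(1+\nu_i)$. The dimension formula gives
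\[
d_l(\nu)\asymp d_\kappa(\nu)\Pi^{l-\kappa}\quad(l=n,r,s)\qquad\text{and}\qquad d_r(\nu+(c^n))\asymp d_r(\nu).
\]
Hence $d_n(\nu)\Pi^c/\dim V_\nu\asymp\Pi^{n+c+\kappa-m}/d_\kappa(\nu)$, and \eqref{mnu} follows.
\end{proof}

The next result shows that the functions $\omega(k)\psi_N$ control all solutions.

\begin{prop}\label{frame}
Let $\gamma\geq0$, and let $\xi$ be a continuous functional on $\Sch$ such that
\[
\int_\KK|\xi(\omega(k)\psi_N)|^2\,dk\leq CN_1^\gamma\qquad\text{for all }N.
\]
Then $|\xi(\phi)|^2\ll_\gamma CL^{\kappa(m-\kappa)+\gamma+\eps}\|\phi\|^2$ for all $L\geq1$ and all polynomial solutions $\phi$ of degree at most $L$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{schurlower}
s_\nu(x)/d_\kappa(\nu)\gg\prod_{i<l\leq\kappa}N_l/N_i\qquad\text{if }\nu_i\leq N_i\text{ for all }i.
\end{equation}
The integrand in (S4) is positive for $B=x$ and depends only on the flag spanned by the columns of $k$. Consider the flags spanned by vectors $u_i=\be_i+\sum_{l>i}u_{li}\be_l\in\C^\kappa$ with $|u_{li}|^2\leq N_l/N_i$. They form a set of measure $\asymp\prod_{i<l}N_l/N_i$. We have $\overline u_i^\T(I-x)u_i\leq\kappa/N_i$, and the matrix $(u_1,\dots,u_\kappa)$ and its inverse are bounded. So the Hermitian form $I-x$ is $O(1/N_j)$ on the unit vectors in the span of $u_1,\dots,u_j$. Since also $x\geq I/2$, we get $D_j(k^{-1}xk)\geq\exp(-O(1/N_j))$. The integrand is therefore $\gg1$ on this set, which proves \eqref{schurlower}.

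Given $\nu$, let $N_i$ be the power of $2$ with $N_i/2\leq1+\nu_i<N_i$. By \eqref{mnu} and \eqref{schurlower},
\[
m_\nu(\psi_N)\gg\prod_{i\leq\kappa}N_i^{-(m+1-2i)}\geq N_1^{-\kappa(m-\kappa)},
\]
where we used $m\geq2\kappa$. By \eqref{schur}, the sum of $\|\xi_\nu\|^2$ over all $\nu$ that belong to a given $N$ is $\ll CN_1^{\kappa(m-\kappa)+\gamma}$. The partitions with $|\nu|\leq L$ belong to $\ll\log^\kappa(2L)$ tuples $N$, each with $N_1\leq4L$. Summing over them gives the claim.
\end{proof}

For Theorem \ref{sharp} we need an estimate in the opposite direction, without loss of an $\eps$. To obtain it, we damp the components of $\psi_N$ for which some $\nu_i$ is small.

\begin{lemma}\label{damped}
Let $t_1:=\kappa(m-\kappa)$ and $a:=a(1,\dots,1,0,\dots,0)$, with $\kappa$ entries equal to $1$. There are polynomial solutions $\chi_1,\chi_2,\dots$ of bounded degree, converging to some $\chi\neq0$, such that
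\[
\sum_{j\geq1}\int_\KK|\xi(\omega(ka^j)\chi_j)|^2\,dk<\infty
\]
for every functional $\xi$ on the Schwartz solutions that is bounded with respect to $\|\cdot\|_{t_1}$.
\end{lemma}

\begin{proof}
Let $B:=(z_iw_l^\T)_{i,l\leq\kappa}$. Its entries are invariant under the substitutions in \eqref{equivariance}, and $\det B\neq0$ because $\kappa\leq n$. With $Q:=\cosh^2j$ and $u:=\tanh j$ define
\[
\chi_j:=Q^{-\kappa m}\,\omega(a^{-j})\bigl(\det B^m\cdot\omega(a^j)\psi\bigr).
\]
By \eqref{generator}, conjugation by $\omega(a^{-j})$ sends $z_i$ to $\sqrt Q(z_i+u\partial_{w_i})$ and $w_i$ to $\sqrt Q(w_i+u\partial_{z_i})$ for $i\leq\kappa$. Thus
\[
\chi_j=\det\bigl((z_i+u\partial_{w_i})(w_l+u\partial_{z_l})^\T\bigr)_{i,l\leq\kappa}^{\,m}\;\psi.
\]
This converges to a polynomial $\chi$ whose part of highest degree is $\det B^m\psi\neq0$.

By \eqref{psiN} and (S3), the $V_\nu$-component of $\omega(a^j)\psi$ is $Q^{-\kappa(n+c)/2}u^{|\nu|}\psi\,s_\nu(B)/\hk(\nu)$. Moreover,
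\[
\det B^ms_\nu(B)=s_{\nu+(m^\kappa)}(B)\qquad\text{and}\qquad\hk(\nu+(m^\kappa))/\hk(\nu)\asymp\prod_{i\leq\kappa}(1+\nu_i)^m.
\]
So the $V_\nu$-component of $\omega(a^j)\chi_j$ is that of $\omega(a^j)\psi$ times a scalar of modulus $\ll\prod_i((1+\nu_i)/Q)^m$. Now \eqref{mnu} gives
\[
m_\nu(\omega(a^j)\chi_j)\ll\Bigl(1-\frac1Q\Bigr)^{|\nu|}Q^{-t_1}\prod_{i\leq\kappa}\Bigl(\frac{1+\nu_i}{Q}\Bigr)^{n+c+m+\kappa}\ll Q^{-t_1}\exp\Bigl(-\frac{|\nu|}{2Q}\Bigr).
\]
Since $Q$ grows geometrically with $j$ and $t_1>0$, the sum of this over $j$ is $\ll(1+|\nu|)^{-t_1}$. By assumption $\sum_\nu(1+|\nu|)^{-t_1}\|\xi_\nu\|^2<\infty$, so \eqref{schur} completes the proof.
\end{proof}

\section{A mean value estimate for the height of a lattice}\label{secheight}

In this section, we prove the following estimate. Put $\gamma_0:=\max(n-p,0)$.

\begin{prop}\label{height}
For all lattices $\Lambda\subset\C^{m\times n}$ and all $g\in G$,
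\[
\int_\KK\alpha(gk\Lambda)\,dk\ll\exp\bigl((2\gamma_0+\eps)\sigma(g)\bigr)\alpha(\Lambda).
\]
\end{prop}

\subsection{The contribution of one sublattice}
Let $v\neq0$ be a vector in a real exterior power of $\C^{m\times n}$. The singular values of $g\in G$ on $\C^{m\times n}$ are $1$ and the $\exp(\pm b_i)$, the latter with real multiplicity $2n$. Hence
\begin{equation}\label{lipschitz}
\bigl|\log|gv|-\log|v|\bigr|\leq2n\,\sigma(g).
\end{equation}
We want to bound $|gv|$ from below in terms of highest weight vectors. This idea goes back to Kempf \cite{Kem78}. Solan and Tamam \cite{ST22} derive a bound of this type, due to Shah and Yang, from the convexity of $\log|gv|$. The constant there depends on $v$. To get a uniform statement, we pass to the Moreau--Yosida regularization (see \cite{Bac14}). For $\tau\geq1$ let
\[
|v|_\tau:=\min_{h\in G}\,|hv|\exp\Bigl(\frac{|\bb(h)|^2}{2\tau}\Bigr).
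\]
This function of $v$ is $\KK$-invariant and homogeneous of degree one. By \eqref{lipschitz}, the minimum exists and
\begin{equation}\label{compare}
C_\tau^{-1}|v|\leq|v|_\tau\leq|v|,\qquad C_\tau:=\exp(2n^2q\tau).
\end{equation}
For $0\leq j\leq q$ let $\eta_j^\pm:=\bigwedge_{i\leq j}\bigl((\be_i\pm\be_{r+i})/\sqrt2\bigr)$, a unit vector in $\bigwedge^j\C^m$.

\begin{lemma}\label{moreau}
For all $v\neq0$ and $\tau\geq1$ there is a $k_0\in\KK$ such that for all $g\in G$
\[
\frac{|v|_\tau}{|gv|_\tau}\leq\exp\Bigl(\frac{|\bb(g)|^2}{2\tau}\Bigr)\max_{0\leq j\leq q}|gk_0^{-1}\eta_j^-|^{-2n}.
\]
\end{lemma}

\begin{proof}
The symmetric space $\KK\backslash G$, with distance $d(\KK g,\KK h)=|\bb(gh^{-1})|$, is a Hadamard space. Thus $d(y,\cdot)^2$ has second derivative at least $2$ along unit speed geodesics. Applied at the midpoint of $o$ and $x'$, this yields for any four points the inequality
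\begin{equation}\label{quadrilateral}
d(o,x')^2+d(x,y)^2\leq d(o,x)^2+d(x,x')^2+d(x',y)^2+d(y,o)^2.
\end{equation}
The geodesics are the curves $u\mapsto\KK a(u\bb)h$. Along them $F(\KK h):=\log|hv|$ is half the logarithm of a positive sum of exponentials, so $F$ is convex. Let
\[
F_\tau(y):=\min_{x'}\Bigl(F(x')+\frac{d(x',y)^2}{2\tau}\Bigr),
\]
so that $F_\tau(\KK g)=\log|gv|_\tau$.

Put $o=\KK$ and $y=\KK g$, and let $x$ and $x'$ be the minimizers for $F_\tau(o)$ and $F_\tau(y)$. The function $F+d(o,\cdot)^2/(2\tau)$ has second derivative at least $1/\tau$ and is minimal at $x$. Hence
\[
F(x')+\frac{d(o,x')^2}{2\tau}\geq F_\tau(o)+\frac{d(x,x')^2}{2\tau}.
\]
Together with \eqref{quadrilateral} this gives
\begin{equation}\label{envelope}
F_\tau(y)-F_\tau(o)\geq\frac{d(x,y)^2-d(x,o)^2-d(o,y)^2}{2\tau}.
\end{equation}

Write $x=\KK a(\tau\beta)k_0$ with $\beta_1\geq\dots\geq\beta_q\geq\beta_{q+1}:=0$. Then $\beta_1\leq2n$. Indeed, lowering the first entry of $\tau\beta$ by a small $u>0$ raises $F$ by at most $2nu$ and lowers the quadratic term by $\beta_1u-u^2/(2\tau)$.

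We have $d(x,y)=|\bb'|$ with $\bb':=\bb(gk_0^{-1}a(-\tau\beta))$. Applying $gk_0^{-1}a(-\tau\beta)$ to $\eta_j^-$, we find $\sum_{i\leq j}(b_i'-\tau\beta_i)\geq\log|gk_0^{-1}\eta_j^-|$. By partial summation,
\[
\frac{|\bb'|^2-|\tau\beta|^2}{2\tau}\geq\sum_{i=1}^q\beta_i(b_i'-\tau\beta_i)\geq\sum_{j=1}^q(\beta_j-\beta_{j+1})\log|gk_0^{-1}\eta_j^-|\geq2n\min_{0\leq j\leq q}\log|gk_0^{-1}\eta_j^-|.
\]
The last step uses $\beta_1\leq2n$ and the fact that the term $j=0$ is zero. Inserting this in \eqref{envelope} proves the lemma.
\end{proof}

\begin{lemma}\label{local}
For $g\in G$ we have
\begin{equation}\label{liptau}
|v|_\tau/|gv|_\tau\leq\exp\bigl(|\bb(g)|^2/(2\tau)+2n\sigma(g)\bigr).
\end{equation}
If $\sigma(g)\leq\sqrt\tau$, then
\[
\int_\KK|gkv|_\tau^{-1}\,dk\leq2(q+1)\exp(2\gamma_0\sigma(g))\,|v|_\tau^{-1}.
\]
\end{lemma}

\begin{proof}
We have $|gk\eta_j^-|\geq\exp(-\sigma(g))$, so Lemma \ref{moreau} implies \eqref{liptau}.

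Let $E\subset\C^m$ be the isotropic $j$-plane defined by $\eta_j^-$. The unipotent radical of its stabilizer has Lie algebra $\operatorname{Hom}(\C^{m-2j},E)\oplus\operatorname{Herm}_j$. An element $h$ of the stabilizer acts on it with determinant $|\det(h|_E)|^{2(m-2j)+2j}$. Therefore $|gk\eta_j^-|^{-2(m-j)}$ is the Jacobian of $g$ at the point $kE$ of the manifold of isotropic $j$-planes, and we have the familiar identity
\[
\int_\KK|gk\eta_j^-|^{-2(m-j)}\,dk=1.
\]
Since $n-\gamma_0\leq p\leq m-j$, Hölder's inequality shows that the mean of $|gk\eta_j^-|^{-2(n-\gamma_0)}$ is at most $1$. So the mean of $|gk\eta_j^-|^{-2n}$ is at most $\exp(2\gamma_0\sigma(g))$. Now apply Lemma \ref{moreau} to $gk$, bound the maximum by the sum, and use $|\bb(g)|\leq\sigma(g)$.
\end{proof}

\subsection{Proof of Proposition \ref{height}}
We weight the sublattices according to their rank, as in \cite{EMM98,BQ12}. Fix $\tau\geq1$, and put $E_\tau:=\exp(1+2n\sqrt\tau)$ and $\delta:=(2C_\tau E_\tau^2)^{-1}$. For $\Sigma\subset\Lambda$ of rank $i$ let
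\[
\varrho(\Sigma):=\delta^{\,i(2mn-i)}|\Sigma|_\tau^{-1},\qquad\text{and put}\qquad\alpha_\tau(\Lambda):=\max_\Sigma\varrho(\Sigma).
\]
The maximum is attained at a primitive $\Sigma$, and $\alpha_\tau\asymp_\tau\alpha$. The constants $C_1,C_2,C_3>1$ below do not depend on $\tau$.

Let $\Sigma\neq\Sigma'$ be primitive of the same rank $i$. Their intersection and their sum have ranks $i-l$ and $i+l$ with $l\geq1$. By \eqref{geonum} and \eqref{compare},
\[
\varrho(\Sigma)\varrho(\Sigma')\leq C_\tau^2\delta^{2l^2}\varrho(\Sigma\cap\Sigma')\varrho(\Sigma+\Sigma')<E_\tau^{-4}\alpha_\tau(\Lambda)^2.
\]
So at most $2mn+1$ primitive $\Sigma$ satisfy $\varrho(\Sigma)\geq E_\tau^{-2}\alpha_\tau(\Lambda)$. If $\sigma(g)\leq\sqrt\tau$, then $gk$ changes each $\varrho(\Sigma)$ by a factor between $E_\tau^{-1}$ and $E_\tau$, by \eqref{liptau}. Hence $\alpha_\tau(gk\Lambda)=\varrho(gk\Sigma)$ for one of these $\Sigma$. Summing Lemma \ref{local} over them, we obtain for every lattice $\Lambda$
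\begin{equation}\label{onestep}
\int_\KK\alpha_\tau(gk\Lambda)\,dk\leq C_1\exp(2\gamma_0\sigma(g))\,\alpha_\tau(\Lambda)\qquad\text{if }\sigma(g)\leq\sqrt\tau.
\end{equation}

It remains to iterate. For arbitrary $g$, denote the left-hand side of \eqref{onestep} by $\mathcal M(g)$. It depends only on $\bb(g)$. Let $\bb,\bb'$ have non-increasing non-negative entries with $\sum b_i\leq\sqrt\tau$. Applying \eqref{onestep} to the lattices $a(\bb')k'\Lambda$ and integrating over $k'$ gives
\[
\int_\KK\mathcal M\bigl(a(\bb)ka(\bb')\bigr)\,dk\leq C_1\exp\Bigl(2\gamma_0\sum b_i\Bigr)\mathcal M(a(\bb')).
\]
For $k$ in a fixed neighborhood of the identity, the inner product of $k\eta_j^+$ and $\eta_j^+$ has modulus at least $1/2$ for all $j$. The norm of $a(\bb)ka(\bb')$ on $\bigwedge^j\C^m$ is then within a factor $2$ of $\exp\sum_{i\leq j}(b_i+b_i')$. Thus $\bb(a(\bb)ka(\bb'))=\bb+\bb'+O(1)$, and \eqref{liptau} gives $\mathcal M(a(\bb+\bb'))\leq C_2\mathcal M(a(\bb)ka(\bb'))$ for these $k$. We conclude that
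\[
\mathcal M(a(\bb+\bb'))\leq C_3\exp\Bigl(2\gamma_0\sum b_i\Bigr)\mathcal M(a(\bb')).
\]
Dividing $\bb(g)$ into $\lceil\sigma(g)/\sqrt\tau\rceil$ equal parts, we get
\[
\mathcal M(g)\leq C_3^{1+\sigma(g)/\sqrt\tau}\exp(2\gamma_0\sigma(g))\,\alpha_\tau(\Lambda).
\]
The proposition follows if we choose $\sqrt\tau\geq\eps^{-1}\log C_3$.\qed

\section{Convergence and modular transformation behavior}\label{secconv}

\subsection{Estimates for polynomial solutions}
For $\phi\in\Sch$ we have $\vartheta_{H,K}(Z)=\det Y^{-\lambda/2}\Theta(\phi)$, where
\[
\Theta(\phi)=\Theta_{Z,H,K}(\phi):=\sum_{U\in H+\Z^{m\times n}}\phi(S^{-1}UY^{1/2})\e\bigl(\langle U,UX\rangle/2+\langle K,U\rangle\bigr).
\]
We denote the $M$-th partial sum by $\Theta^M(\phi)$. For $R\in\Z^{m\times n}$ and $J\in A^{-1}\Z^{m\times n}$ put
\[
\ell_{R,J}:=iS^{-1}(J-RZ)Y^{-1/2}=S^{-1}RY^{1/2}+iS^{-1}(J-RX)Y^{-1/2}.
\]
These points form a lattice $\Lambda_Z\subset\C^{m\times n}$ that depends continuously on $Z$.

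\begin{lemma}\label{square}
For $\phi\in\Sch$ we have
\[
|\Theta(\phi)|^2=|\det A|^{-n/2}\det Y^{-m/2}\sum_{R,J}\e\bigl(\langle J,R\rangle/2-\langle K,R\rangle-\langle J,H\rangle\bigr)\bigl(W(\ell_{R,J})\phi,\phi\bigr).
\]
\end{lemma}

\begin{proof}
Expanding the square gives $\sum_R\e(-\langle K,R\rangle)\sum_{U\in H+\Z^{m\times n}}F_R(U)$ with
\[
F_R(U):=\phi\bigl(S^{-1}(U-R)Y^{1/2}\bigr)\overline{\phi(S^{-1}UY^{1/2})}\e\bigl(-\langle RX,U-R/2\rangle\bigr).
\]
By Poisson summation, the inner sum is $\sum_J\e(-\langle J,H\rangle)\int F_R(U)\e(\langle J,U\rangle)\,dU$. Now substitute $U=SVY^{-1/2}$.
\end{proof}

\begin{prop}\label{bound}
Let $\phi$ be a polynomial solution of degree at most $L$, where $L\geq1$. Uniformly in $H,K$ and locally uniformly in $Z$, we have
\[
|\Theta(\phi)|\ll L^{t_0/2+\eps}\|\phi\|\qquad\text{and}\qquad\sum_{U\in H+\Z^{m\times n}}|\phi(S^{-1}UY^{1/2})|\ll L^{\kappa(m-\kappa+n)/2+\eps}\|\phi\|.
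\]
\end{prop}

\begin{proof}
By Lemma \ref{square}, \eqref{ambiguity} and \eqref{geonum}, we have $|\Theta(\omega(k)\psi_N)|^2\ll\alpha(a(\bb_N)^{-1}k^{-1}\Lambda_Z)$. The entries of $\bb_N$ satisfy $\exp(2b_i)\leq4N_i$ for $i\leq\kappa$. Proposition \ref{height} therefore gives
\[
\int_\KK|\Theta(\omega(k)\psi_N)|^2\,dk\ll N_1^{\kappa\gamma_0+\eps}.
\]
Since $\kappa(m-\kappa)+\kappa\gamma_0=t_0$, the first estimate follows from Proposition \ref{frame}.

For the second estimate, let $\xi(\phi):=\sum_Uc_U\phi(S^{-1}UY^{1/2})$ with arbitrary $|c_U|\leq1$. The expansion $\phi=\int(\phi,W(\ell)\varphi_0)W(\ell)\varphi_0\,d\ell$ shows that
\[
|\xi(\phi)|\ll\int_{\C^{m\times n}}|(\phi,W(\ell)\varphi_0)|\,d\ell\qquad(\phi\in\Sch).
\]
The right-hand side is invariant under $\omega(\KK)$. In orthonormal coordinates that diagonalize $a(\bb_N)$, the function $\psi_N$ is a fixed finite sum of products of functions $(u/T)^l\exp(-\pi u^2/T^2)$ of one variable. Here $T$ runs through the eigenvalues of $a(\bb_N)$, each taken $n$ times. The integral factors accordingly, and a Gaussian integration shows that each factor is $\ll\sqrt{1+T^2}$. Hence $|\xi(\omega(k)\psi_N)|^2\ll N_1^{\kappa n}$, and Proposition \ref{frame} applies with $\gamma=\kappa n$.
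\end{proof}

\subsection{Modularity of convergent theta series}\label{subseccrit}
Here the signature and $\lambda$ are arbitrary. The following argument is Weil's \cite{Wei64}, applied to distributions.

\begin{prop}\label{criterion}
Let $f$ be a continuous function such that, for each $Z$, the series in Definition \ref{deftheta} converges locally uniformly in $(H,K)$. Then \eqref{inversion} holds for all $Z,H,K$ if and only if $f$ satisfies \eqref{pde}.
\end{prop}

\begin{proof}
Apart from the factor $\e(\langle K,H\rangle)$, the series is a Fourier series in $AK$. Its coefficients are bounded uniformly for $H$ in the unit cube, so $\phi$ is bounded and hence tempered. Put
\[
\RR_Z\phi(U):=\phi(UY^{1/2})\e\bigl(\tr(U^\T\I UX)/2\bigr).
\]
For a tempered distribution $F$, the sum $\sum_{U\in H+\Z^{m\times n}}F(S^{-1}U)\e(\langle K,U\rangle)$ converges as a distribution in $(H,K)$. It depends weakly continuously on $F$, and it determines $F$ through its Fourier coefficients. By density, the Poisson summation formula for this sum extends from $\Sch$ to all tempered $F$.

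Let $Z':=-Z^{-1}$, with imaginary part $Y'=Z^{-1}Y\overline Z{}^{-1}$. Taking $F=\RR_{Z'}\phi$, we see that \eqref{inversion} holds at $Z$ for all $H,K$ if and only if
\begin{equation}\label{eigen}
\RR_Z^{-1}\mathcal F\RR_{Z'}\phi=C_Z\Bigl(\frac{\det Z}{|\det Z|}\Bigr)^c\phi,\qquad C_Z:=\det(-iZ)^{(r-s)/2}|\det Z|^s.
\end{equation}
The operator on the left sends $\varphi_0$ to $\det(-iZ)^{r/2}\det(i\overline Z)^{s/2}\varphi_0=C_Z\varphi_0$, by the formula for the Fourier transform of a Gaussian. If $u$ is the row of $U$ that belongs to $z_i$, then
\[
\RR_Zz_i\RR_Z^{-1}=-\frac1{2\sqrt\pi}\bigl(\partial_u-2\pi iu\overline Z\bigr)Y^{-1/2},\qquad\mathcal F\bigl(\partial_u-2\pi iu\overline{Z'}\bigr)\mathcal F^{-1}=\bigl(\partial_u-2\pi iu\overline Z\bigr)\overline Z{}^{-1}.
\]
For $w_i$ the same formulas hold with complex conjugate coefficients. Therefore
\[
\RR_Z^{-1}\mathcal F\RR_{Z'}\Phi(z,w)=C_Z\Phi(zg_Z,w\overline{g_Z}),\qquad g_Z:=Y^{1/2}\overline Z{}^{-1}Y'^{-1/2}.
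\]
The matrix $g_Z$ is unitary with determinant $\det Z/|\det Z|$. So \eqref{eigen} says that all homogeneous components of $\phi$ satisfy \eqref{equivariance} for $g=g_Z$.

If $Z=\exp(iP)$ with $P$ real symmetric with eigenvalues in $(0,\pi)$, then $g_Z=Z$. The closed subgroup generated by these matrices has a Lie algebra containing $iP$ for all real symmetric $P$, so it is $\mathrm U(n)$. The claim now follows from Proposition \ref{fock}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{subsecproof}
If $A$ is definite, then $\phi\in\Sch$ and convergence is clear. Let $A$ be indefinite. By Proposition \ref{fock}, $\|\phi\|_t<\infty$. Let $\phi_j$ be the sum of the components of $\phi$ whose degree $l$ satisfies $2^j\leq1+l<2^{j+1}$. Then $\phi_j$ is a polynomial solution and $\|\phi_j\|\leq2^{-jt/2}\|\phi\|_t$.

The Dirichlet kernel of order $M$ has $\mathcal L^1$-norm $\ll\log(M+2)$. Viewing $\Theta(\phi_j)$ as a Fourier series in $AK$ and using the uniformity in $K$ in Proposition \ref{bound}, we get
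\[
|\Theta^M(\phi_j)|\ll\log^{mn}(M+2)\,2^{j(t_0/2+\eps)}\|\phi_j\|.
\]
Choose $\eps<(t-t_0)/2$. For $M=0$, $Z=iI$ and arbitrary $H$, this bound shows that $\sum_j\phi_j$ converges uniformly. So we may take $\phi$ to be continuous.

There is a constant $B$ with $|F(U)|\ll\|F\|_{2B}(1+|U|)^{-mn-1}$ for all $F\in\Sch$. For $Z$ and $H$ in compact sets, the terms of $\Theta(\phi_j)$ outside the cube of size $2^{jB}$ thus have total modulus $O(\|\phi_j\|)$. Hence
\[
\sup_M|\Theta^M(\phi_j)|\ll(1+j)^{mn}\,2^{j((t_0-t)/2+\eps)}\|\phi\|_t,
\]
which is summable in $j$. For each $j$, the partial sums $\Theta^M(\phi_j)$ converge locally uniformly. It follows that $\Theta^M(\phi)$ converges locally uniformly to $\sum_j\Theta(\phi_j)$. For $t>\kappa(m-\kappa+n)$, absolute convergence follows by summing the second estimate of Proposition \ref{bound} over $j$.

Proposition \ref{criterion} now gives \eqref{inversion}. Finally, let $A$ be even. For a symmetric $T\in\Z^{n\times n}$ we have, term by term,
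\[
\vartheta_{H,K}(Z+T)=\e\bigl(-\langle H,HT\rangle/2\bigr)\vartheta_{H,K+HT}(Z).
\]
So the vector of the functions $\vartheta_{J,\OO}$, $J\in A^{-1}\Z^{m\times n}/\Z^{m\times n}$, transforms under the generators of the Siegel modular group as in Siegel's classical case $\phi=\varphi_0$, $\lambda=-s$, up to the automorphy factor of integral weight $c$. Hence $\vartheta_{\OO,\OO}$ has the same level and character as Siegel's series (see \cite{AM78}), and weight $(r-s)/2+c=m/2+\lambda$.\qed

\section{Construction of divergent theta series}\label{secdiv}

The two terms in the maximum that defines $t_0$ come from different obstructions. We treat them in turn, for indefinite $A$.

\subsection{The exponent $\kappa(m-\kappa)$}
We first make sure that the relevant theta series do not vanish identically.

\begin{lemma}\label{nonzero}
Let $\chi\neq0$ be a polynomial solution. There are $Z\in\HH_n\cap\Q(i)^{n\times n}$, rational $H,K$ and $h\in G$ with $\Theta_{Z,H,K}(\omega(h)\chi)\neq0$. If $nc$ is even, one can take $H=K=\OO$.
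\end{lemma}

\begin{proof}
By continuity we may ignore rationality. The first claim holds because the values of $\chi$ occur as Fourier coefficients of $\Theta_{iI,H,K}(\chi)$.

Let $nc$ be even, so that $\chi(U)=P(U)\exp(-\pi|U|^2)$ with an even polynomial $P\neq0$. Suppose that the second claim is false. Taking Fourier coefficients in $X$, we get
\begin{equation}\label{coefficient}
\sum_{U\in S^{-1}\Z^{m\times n},\ U^\T\I U=T}P(hUY^{1/2})\exp\bigl(-\pi|hUY^{1/2}|^2\bigr)=0
\end{equation}
for all $T$ and $Y$, and all $h$ in the identity component of $\mathrm O(r,s)$.

For unit vectors $u\in\R^r\times\{0\}$ and $v\in\{0\}\times\R^s$, the matrices $h^\T h$ include
\[
I+(\cosh b-1)(uu^\T+vv^\T)+\sinh b\,(uv^\T+vu^\T)\qquad(b\in\R).
\]
Together with $\I$, these span all symmetric matrices. Suppose that two indices $U,U'$ in \eqref{coefficient} satisfy $|hUY^{1/2}|=|hU'Y^{1/2}|$ identically in $(h,Y)$. Then $U^\T BU=U'^\T BU'$ for all symmetric $B$. Taking $B=yy^\T$ gives $y^\T U'=\pm y^\T U$ for every $y\in\R^m$, and hence $U'=\pm U$.

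Choose $U_0\in S^{-1}\Z^{m\times n}$ with $P(U_0)\neq0$, and let $T=U_0^\T\I U_0$. For $(h,Y)$ outside countably many proper analytic subsets, we have $P(hU_0Y^{1/2})\neq0$, and distinct pairs $\pm U$ give distinct values of $|hUY^{1/2}|$. Replace $Y$ by $y^2Y$ and let $y\to\infty$. Among the pairs $\pm U$ for which $P(y\,hUY^{1/2})$ is a non-zero polynomial in $y$, the one with the smallest value dominates the sum. This contradicts \eqref{coefficient}.
\end{proof}

\begin{prop}\label{divone}
The conclusion of Theorem \ref{sharp} holds with $t_1=\kappa(m-\kappa)$ in place of $t_0$.
\end{prop}

\begin{proof}
Take $a,\chi_j,\chi$ from Lemma \ref{damped} and $Z,H,K$ from Lemma \ref{nonzero}. The bounded continuous solutions with finite norm $\|\phi\|_{t_1}+\sup|\phi|$ form a Banach space, on which each $\Theta^M$ is continuous. Suppose that $\sup_M|\Theta^M(\phi)|<\infty$ for all its elements. By the uniform boundedness principle, $|\Theta(\phi)|\leq C(\|\phi\|_{t_1}+\sup|\phi|)$ for all Schwartz solutions. By the Hahn--Banach theorem, we can write $\Theta=\xi+\xi'$ on these solutions, with
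\[
|\xi(\phi)|\leq C\|\phi\|_{t_1}\qquad\text{and}\qquad|\xi'(\phi)|\leq C\sup|\phi|.
\]
We claim that
\begin{equation}\label{decay}
\lim_{j\to\infty}|\Theta(\omega(ha^j)\chi_j)|=0\qquad\text{for almost all }h\in G.
\end{equation}

On solutions, $\omega(k)$ is isometric for $\|\cdot\|_{t_1}$, and $\omega(a(\bb))$ is bounded by Proposition \ref{fock}. So Lemma \ref{damped} applies to $\xi\circ\omega(h)$ for every $h\in G$. Thus $\xi(\omega(hka^j)\chi_j)\to0$ for every $h$ and almost every $k$, and Fubini's theorem gives \eqref{decay} for $\xi$.

To treat $\xi'$, we apply Fourier inversion to $|\phi|^2$ and obtain $\sup|\phi|^2\leq\int|(W(iy)\phi,\phi)|\,dy$. By \eqref{ambiguity},
\[
\sup|\omega(ha^j)\chi_j|^2\ll\int_{\R^{m\times n}}\exp\bigl(-|a^{-j}h^{-1}y|^2\bigr)\,dy\ll|a^{-j}h^{-1}v_0|^{-n},
\]
where $v_0:=\be_1\wedge\dots\wedge\be_m$ lies in the $m$-th real exterior power of $\C^m$. We have $|a^{-j}h^{-1}v_0|\to\infty$ unless $h^{-1}v_0$ is orthogonal to all eigenvectors of $a^{-1}$ with eigenvalue greater than $1$. The exceptional $h$ form a real analytic subset of the connected group $G$. This subset is proper, since $|a^{-j}h^{-1}v_0|=(\cosh2j)^\kappa$ for $h^{-1}=\diag(I_r,iI_s)$. So it is a null set, and \eqref{decay} follows.

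Let $l$ be a positive even integer such that $lH$ and $lK$ are integral. Let $\Gamma\subset G$ consist of the elements that preserve $\Lambda_Z$ and act trivially on $\Lambda_Z/l\Lambda_Z$. The phases in Lemma \ref{square} depend only on $\ell_{R,J}$ modulo $l\Lambda_Z$. Therefore $|\Theta(\omega(g)\phi)|=|\Theta(\phi)|$ for $g\in\Gamma$.

Since $A^{-1}\Z^{m\times n}+\Z^{m\times n}Z$ is a full lattice in $\Q(i)^{m\times n}$, the group $S\Gamma S^{-1}$ is an arithmetic subgroup of the unitary group of $A$ over $\Q(i)$. Thus $\Gamma\backslash G$ has finite volume \cite{BH62}. By Poincaré's recurrence theorem, for almost every $h$ a subsequence of $\Gamma ha^j$ converges to $\Gamma h$. Along it, $|\Theta(\omega(ha^j)\chi_j)|$ tends to $|\Theta(\omega(h)\chi)|$. By \eqref{decay}, this continuous function of $h$ vanishes identically, contrary to Lemma \ref{nonzero}.
\end{proof}

\subsection{The exponent $qn$}
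In this case the example is explicit.

\begin{prop}\label{divtwo}
Let $c=0$. There are a bounded continuous solution $\phi$ with $(1+|U|)^{qn}\phi\in\mathcal L^2$ and a number $y>0$ such that the real parts of the partial sums of $\vartheta_{\OO,\OO}(iyI)$ tend to $+\infty$.
\end{prop}

\begin{proof}
Over $\Q$, the form $A$ is the orthogonal sum of a definite form and of $q$ forms $\diag(a_i,-a_i')$ with $a_i,a_i'>0$. The totally real field generated by the $\sqrt{a_ia_i'}$ contains an element of negative norm $-y^2$, where $y>0$. For each $i$ there are $u_i,v_i\in\Q$ with
\[
u_i^2-v_i^2/(a_ia_i')=-y^2.
\]
This is clear if $a_ia_i'$ is a square, and follows from the transitivity of the norm otherwise. Let $B$ be the rational symmetric form that equals $\bigl(\begin{smallmatrix}a_iu_i&v_i\\v_i&a_i'u_i\end{smallmatrix}\bigr)$ on the $i$-th summand and is zero on the definite one. After multiplying $B$ and $y$ by a positive integer, we may assume that $B\in2\Z^{m\times m}$ in the standard basis.

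By a real scaling followed by an element of $\mathrm O(1,1)$, the $i$-th summands of $A$ and $B$ become $\diag(1,-1)$ and $y\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. So we can choose $S$ such that
\[
\tr(U^\T S^\T BSU)=y\,Q(U),\qquad Q(U):=2\sum_{i\leq q}U_iU_{r+i}^\T,
\]
where $U_i$ is the $i$-th row of $U$. Let $U'$ consist of the $2q$ rows that occur in $Q$, and $U''$ of the other rows. For $0<\delta<1$ put
\[
\phi_\delta(U):=\exp\bigl(\pi i\cos\delta\cdot Q(U)-\pi\sin\delta\cdot|U'|^2-\pi|U''|^2\bigr).
\]
With $\zeta:=i\cos\delta/(1+\sin\delta)$, this function is annihilated by $\partial_{z_i}-\zeta w_i$ and $\partial_{w_i}-\zeta z_i$ for $i\leq q$, and by the remaining $\partial_{z_i},\partial_{w_i}$. It is therefore a multiple of $\exp(\zeta\sum_{i\leq q}z_iw_i^\T)$, and hence a solution by Proposition \ref{fock}.

We define
\[
\phi:=\sum_{j\geq1}j^{-1}\,2^{-jqn}\,\phi_{2^{-j}}.
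\]
This series converges uniformly, and
\[
|\phi(U)|\ll\frac{\exp(-\pi|U''|^2)}{(2+|U'|)^{2qn}\log(2+|U'|)}.
\]
As $U'$ has $2qn$ entries, $(1+|U|)^{qn}\phi$ is square-integrable.

Up to a positive factor, $\vartheta_{\OO,\OO}(iyI)$ is the sum of $\phi(V)$ over the lattice $\sqrt y\,S^{-1}\Z^{m\times n}$. On this lattice $Q(V)\in2\Z$, so $\phi_\delta(V)=|\phi_\delta(V)|\bigl(1+O(\delta^2|V'|^2)\bigr)$. Comparison with integrals gives
\[
\sum_V|\phi_\delta(V)|\asymp\delta^{-qn}\qquad\text{and}\qquad\sum_V\delta^2|V'|^2|\phi_\delta(V)|\ll\delta^{1-qn}.
\]
Hence $\sum_V\phi(V)$ differs by an absolutely convergent series from a series of positive terms with sum $\gg\sum_j1/j=\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
As explained after Proposition \ref{fock}, we may assume $c\geq0$. If $n\leq p$, then $t_0=\kappa(m-\kappa)$, and Proposition \ref{divone} applies. If $n>p$, then $t_0=qn$, and the existence of a non-zero solution forces $c=0$. In this case the theorem follows from Proposition \ref{divtwo}.\qed

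\end{document}
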